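\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fri}{{\mathfrak i}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
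\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\proof}{{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$}

\title{Modular Representations of Twisted Current Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent {\bf Abstract.} We classify the finite-dimensional simple modules of twisted current algebras $(\fg\ot S)^\Gamma$ in characteristic $p>0$. Evaluation modules are replaced by modules built from explicit reductive subquotients of $\fg$. The prime $p$ may divide $|\Gamma|$, and $S$ need not be reduced. Our condition on $p$ depends only on $\fg$, and it holds precisely when these subquotients are always reductive.
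\end{small}

\section{Introduction}
Let $\fg$ be a finite-dimensional simple Lie algebra over an algebraically closed field $k$, and let $S$ be a finitely generated commutative $k$-algebra. The fixed points $\cL=(\fg\ot S)^\Gamma$ of a finite group of $k$-Lie algebra automorphisms form a {\em twisted current algebra}. For $k$ of characteristic zero and $S$ reduced, Lau \cite{lau} classified the finite-dimensional simple $\cL$-modules: each is a tensor product of evaluation modules and a character. His theorem unifies results on equivariant map algebras \cite{NSS} and twisted forms \cite{LP}. Later papers treat extensions \cite{AL} and, for untwisted algebras, weight modules \cite{lau2}. There are analogues in positive characteristic for hyperalgebras of loop algebras \cite{JM} and for associative map algebras \cite{chirvasitu}.

For the Lie algebra $\cL$ itself, evaluation modules do not suffice in characteristic $p>0$. A simple module of $\fg\ot k[t]$ can depend on arbitrarily many derivatives at a point. Chaffe and Topley \cite{CT} studied the truncations $\fg\ot k[t]/(t^n)$. They reduced the classification to nilpotent $p$-characters, solved it for those which are homogeneous of standard Levi type, and left the general case open. The recent preprint \cite{restricted} studies simple modules of restricted Lie algebras by successive abelian and Heisenberg reductions. Its Theorem 6.5(ii) gives dimension results at every $p$-character of $\fg\ot k[t]/(t^n)$ when $p>n\dim\fg$. To treat even $\fg\ot k[t]$ over one fixed field, we need a condition on $p$ which is independent of $n$.

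In this paper, we give the classification for all $S$, all $\Gamma$, and all $p$-characters, under the following hypothesis.
\begin{itemize}
\item[$(*)$] $\fg=\Lie G$ for a simple, simply connected algebraic group $G$. The prime $p$ is very good for $G$ and does not divide the order of the group $\Theta$ of diagram automorphisms.
\end{itemize}
Thus $p$ is odd, $p\nmid n+1$ in type $A_n$, $p>3$ in types $D_4,G_2,F_4,E_6,E_7$, and $p>5$ in type $E_8$.

Up to a character, a finite-dimensional simple module is a tensor product of modules supported at single $\Gamma$-orbits. Each factor has a $p$-character $\chi$, which is a linear form on a finite-dimensional truncation $\fl_0$ of $\cL$. Write $\nil\fl$ for the largest $p$-nilpotent ideal of $\fl$, and put
$$\fl_{i+1}=\{x\in\fl_i\ :\ \chi([x,\nil\fl_i])=0\}.$$
This chain stabilizes at a subalgebra $\fs_\chi$. We show that $\fr_\chi=\fs_\chi/\nil\fs_\chi$, a subquotient of $\fg$, is the Lie algebra of a reductive group, and that $\chi$ determines a linear form $\ol\chi$ on it. We then construct a bijection $E\mapsto V(\chi,E)$ from the simple $\fr_\chi$-modules with $p$-character $\ol\chi$ to the simple $\fl_0$-modules with $p$-character $\chi$. It satisfies
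$$\dim V(\chi,E)=p^{\,d(\chi)-d(\ol\chi)}\dim E,$$
where $2d(\chi)$ is the rank of the form $\chi([\ ,\ ])$. The algebras $\fr_\chi$ thus take over the role of the isotropy algebras of \cite{lau}. The resulting classification is Theorem \ref{main}. It takes the simple modules of reductive Lie algebras as its input, as it must, since $\cL=\fg$ is allowed. By Theorem \ref{sharp}, every simple restricted $\fg$ which does not satisfy $(*)$ gives rise to some $\fr_\chi$ which is not reductive.

The chain $(\fl_i)$ is modelled on Duflo's Mackey theory in characteristic zero \cite{duflo}. The induction and Heisenberg constructions we use are classical \cite{WK,SF}, and steps of these two kinds also underlie \cite{restricted}. Two things can go wrong when $p$ is small compared with the truncation. First, stabilizers need not be smooth. Second, the constructions are governed by eigenvalues, which can be quite different from $\chi$. For instance, take the algebra with basis $h,e,z$, where $z$ is central, $[h,e]=e$, $h^{[p]}=h$, $e^{[p]}=z$, and $z^{[p]}=0$. The one-dimensional module on which $z=1$ and $h=e=0$ has $d(\chi)=1$.

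We deal with both problems by realizing each $\fl_i$ as a direct summand of an associative algebra. Smoothness then follows from Richardson's tangent space argument \cite{richardson}, and an identity for $p$th powers of commutators removes the discrepancy between eigenvalues and $\chi$. Keeping an induction inside associative subalgebras is an idea familiar from the character theory of algebra groups \cite{halasi}. To allow $p$ to divide $|\Gamma|$, we use the \'etale map from a group to its Lie algebra introduced in \cite{BR}.

\section{Twisted current algebras}
From now on, $k$ is algebraically closed of characteristic $p$, and tensor products are over $k$. We fix a finite-dimensional simple Lie algebra $\fg$, a finitely generated commutative unital $k$-algebra $S$, and an action of a finite group $\Gamma$ on the $k$-Lie algebra $\fg\ot S$. Put $\cL=(\fg\ot S)^\Gamma$. Until the end of Proposition \ref{factor}, $p\geq0$ is arbitrary.

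By Schur's lemma, an endomorphism of $\fg\ot S$ commuting with $\ad(\fg\ot1)$ has the form $1\ot c$. It commutes with all inner derivations exactly when $c$ is $S$-linear. Thus $S$ is the centroid of $\fg\ot S$, and $\Gamma$ acts on $S$. Each $\gamma\in\Gamma$ acts on $\fg\ot S$ as $u_\gamma\circ(1\ot\gamma)$ for an $S$-linear automorphism $u_\gamma$, as was shown for reduced $S$ in \cite{lau}. The algebra $R=S^\Gamma$ is finitely generated, $S$ is a finite $R$-module, and $\Max R$ is the set of $\Gamma$-orbits in $\Max S$ \cite[\S1.9, \S2.2]{bourbaki}. In particular, $\cL$ is a Lie algebra over $R$ and a finite $R$-module.

For $\fm\in\Max R$ and $n\geq1$, the {\em truncation} $\cL_{\fm,n}$ is the image of $\cL$ in $\fg\ot S/\fm^nS$. A representation or linear form is {\em supported at} $\fm$ if it factors through some $\cL_{\fm,n}$. By the Artin--Rees lemma, this means that it vanishes on $\fm^n\cL$ for some $n$. Let $\cS_\fm$ be the set of isomorphism classes of finite-dimensional simple modules supported at $\fm$. Each $\lambda\in\cC=(\cL/[\cL,\cL])^*$ defines a one-dimensional module $k_\lambda$. Let $\cC_\fm\subseteq\cC$ consist of the forms supported at $\fm$, and fix a vector space complement $\cD$ to $\sum_\fm\cC_\fm$ in $\cC$. If $\cC$ is finite dimensional, then $\cD=0$.

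\begin{proposition}\label{factor}
Let $\lambda\in\cD$, and let $V_\fm\in\cS_\fm$ be trivial for all but finitely many $\fm$. Then $k_\lambda\ot\bigotimes_\fm V_\fm$ is simple. Every finite-dimensional simple $\cL$-module has this form, for a unique $\lambda$ and a unique family $(V_\fm)$.
\end{proposition}
\proof For $I=\fm_1^n\cdots\fm_r^n$ with distinct $\fm_i$, we have $\cL/I\cL=\prod_i\cL/\fm_i^n\cL$. The finite-dimensional simple modules of this product are the tensor products of such modules for its factors, and the tensor factors are unique. This proves simplicity. If the modules attached to $(\lambda,(V_\fm))$ and $(\lambda',(V'_\fm))$ are isomorphic, then $\lambda$ and $\lambda'$ agree on $I\cL$ for some such $I$. Hence $\lambda-\lambda'\in\cD\cap\sum\cC_\fm=0$, and uniqueness follows.

Now let $V$ be finite dimensional and simple. The elements acting by scalars form the subspace $Z=\{x\in\cL:[x,\cL]V=0\}$ of finite codimension. Since $[rx,y]=[x,ry]$ for $r\in R$, this is an $R$-submodule. So $J\cL\subseteq Z$ for an ideal $J\subseteq R$ of finite codimension, and $J[\cL,\cL]$ annihilates $V$. By Artin--Rees,
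$$J^N\cL\cap[\cL,\cL]\subseteq J[\cL,\cL]$$
for some $N\geq1$. The linear form by which $J^N\cL$ acts on $V$ therefore extends to some $\lambda\in\cC$. Then $k_{-\lambda}\ot V$ is a module for $\cL/I\cL$, with $I$ as above, and so is a tensor product of modules $V_\fm$. Finally, the component of $\lambda$ in $\sum\cC_\fm$ can be absorbed into these factors.\qed

\bigskip

For the rest of this section and in the next, we assume $(*)$. On $k$-points, the following lemma is due to Steinberg \cite{steinberg}.

\begin{lemma}
The automorphism group scheme $\bAut(\fg)$ is $G_{\rm ad}\rtimes\Theta$.
\end{lemma}
\proof Fix a maximal torus with Lie algebra $\ft$, roots $\Phi$, and Chevalley generators $e_i,f_i,h_i$. We first show that a derivation $\delta$ of weight $\mu\in\Z\Phi$ is inner. Since $d\mu(h)\delta=-\ad(\delta h)$ for $h\in\ft$, we may assume that $d\mu=0$. As $p$ is very good, this gives $\mu\in p\Z\Phi$. But $\mu$ is a difference of two elements of $\Phi\cup\{0\}$, and twice the length of a long root is less than $p$ times the length of a short root. Hence $\mu=0$. After subtracting an element of $\ad\ft$, we have $\delta e_i=0$ for all $i$. Applying $\delta$ to $[h,e_i]$ gives $\delta\ft=0$, and applying it to $[e_i,f_i]=h_i$ gives $\delta f_i=0$. Thus $\delta=0$.

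It follows that $\bAut(\fg)$ is smooth with identity component $G_{\rm ad}$. Any automorphism of $\fg$ normalizes $G_{\rm ad}$, and it centralizes $G_{\rm ad}$ after multiplication by an element of $G_{\rm ad}\rtimes\Theta$. It then centralizes $\ad\fg$, so it is the identity.\qed

\bigskip

Let $(V_0,\rho)$ be the natural representation of $G$ in classical types and the adjoint representation otherwise. Its trace form $\kappa$ on $\fg$ is nondegenerate \cite[I.5.3]{SS}. It is also $\Theta$-invariant. Indeed, invariant forms on $\fg$ are proportional, and $\Theta$ fixes the coroot $h$ of the highest root, for which $\kappa(h,h)\neq0$. Put
$$\fa=\prod_{\sigma\in\Theta}\End V_0,\qquad \iota=(\rho\circ\sigma)_{\sigma}:\ G\rightarrow\fa^\times.$$
The group $\bAut(\fg)$ acts on the associative algebra $\fa$, with $G_{\rm ad}$ acting by conjugation and $\Theta$ permuting the factors, and $\iota$ is equivariant. The trace form of $\fa$ pulls back to the nondegenerate form $|\Theta|\kappa$ on $\fg$. So $d\iota$ embeds $\fg$ in $\fa$, and the orthogonal projection $\pi:\fa\rightarrow\fg$ is $\bAut(\fg)$-equivariant. In particular, $\pi(1)=0$.

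For a finite-dimensional commutative $k$-algebra $A$, let $G_A$ be the group of $A$-points of the algebraic group $\iota(G)$, viewed as a smooth $k$-group by Weil restriction. It is a closed subgroup of $(\fa\ot A)^\times$ with Lie algebra $\fg\ot A$, whose $p$-map is the associative $p$th power. The $A$-linear extension of $\pi$ commutes with conjugation by $G_A$, and
\begin{equation}\label{pi}
\pi[y,a]=[y,\pi a]\qquad(y\in\fg\ot A,\ a\in\fa\ot A).
\end{equation}
An {\em admissible triple} $(\fl,\cA,H)$ consists of a $\pi$-stable unital $k$-subalgebra $\cA\subseteq\fa\ot A$, the restricted Lie algebra $\fl=\pi\cA=\cA\cap(\fg\ot A)$, and a smooth connected closed subgroup $H\subseteq G_A$ with $H\subseteq\cA$ and $\Lie H=\fl$. We then also call $\fl$ {\em admissible}.

\begin{proposition}\label{trunc}
Every truncation $\cL_{\fm,n}$ is admissible.
\end{proposition}
\proof Put $P=\fg\ot S$, and consider the $R$-linear map $\delta:P\rightarrow P^{\oplus|\Gamma|}$, $x\mapsto({}^\gamma x-x)_\gamma$. By Artin--Rees, there is $N\geq n$ with $\delta P\cap\fm^NP^{\oplus|\Gamma|}\subseteq\fm^n\delta P$. An element of $P$ which is invariant modulo $\fm^NP$ therefore lies in $\cL+\fm^nP$. Writing $A'=S/\fm^NS$ and $A=S/\fm^nS$, we see that $\cL_{\fm,n}$ is the image of the linear map
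\begin{equation}\label{linear}
(\fg\ot A')^\Gamma\longrightarrow\fg\ot A.
\end{equation}

Since $u_\gamma\in\bAut(\fg)(S)$, the group $\Gamma$ acts on the algebra $\fa\ot A'$, commuting with $\pi$ and preserving $G_{A'}$. Let $\cA$ be the image of $(\fa\ot A')^\Gamma$ in $\fa\ot A$. It is $\pi$-stable, and $\pi\cA=\cL_{\fm,n}$.

The map $\pi:G_{A'}\rightarrow\fg\ot A'$ has the identity as its differential at $1$. It thus gives a $\Gamma$-equivariant isomorphism between the formal neighbourhoods of $1$ and $0$, compatible with the corresponding isomorphism for $A$. Let $G_{A'}^\Gamma$ be the fixed point subscheme. On formal neighbourhoods of $1$, the homomorphism $G_{A'}^\Gamma\rightarrow G_A$ is identified with (\ref{linear}). Both $G_{A'}^\Gamma$ and the kernel of this homomorphism are therefore smooth. Hence the image $H\subseteq\cA$ of $(G_{A'}^\Gamma)^\circ$ has Lie algebra $\cL_{\fm,n}$.\qed

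\bigskip

The next lemma is Richardson's argument. Subgroups are given their reduced structure.

\begin{lemma}\label{rich}
Let $(\fl,\cA,H)$ be admissible. Let $N$ be a finite-dimensional $\cA$-bimodule with a linear endomorphism $\pi_N$ commuting with conjugation by $H$. Suppose that $v\in N$ satisfies $\pi_Nv=v$ and $\pi_N[a,v]=[\pi a,v]$ for all $a\in\cA$. If $\cB=\{a\in\cA:[a,v]=0\}$, then $(\fl\cap\cB,\cB,(H\cap\cB)^\circ)$ is admissible.
\end{lemma}
\proof Clearly $\cB$ is a $\pi$-stable subalgebra. The stabilizer of $v$ under conjugation by $\cA^\times$ is open in $\cB$. So the orbit $O$ of $v$ has dimension $\dim\cA/\cB$, and $T_vO=[\cA,v]$. The $H$-orbit of $v$ lies in $O$ and is fixed pointwise by $\pi_N$. Its tangent space at $v$ is thus contained in $\pi_N[\cA,v]=[\fl,v]$. Therefore
$$\dim(H\cap\cB)\geq\dim\fl-\dim[\fl,v]=\dim(\fl\cap\cB),$$
and the inclusion $\Lie(H\cap\cB)\subseteq\fl\cap\cB$ is an equality.\qed

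\bigskip

A restricted ideal of a finite-dimensional restricted Lie algebra $\fl$ is {\em nil} if each of its elements is killed by a power of the $p$-map. The largest nil ideal is denoted by $\nil\fl$. An element $x$ is {\em toral} if $x^{[p]}=x$.

In the Lie algebra $\fr$ of a connected reductive group, we choose root vectors so that $[e_\alpha,e_{-\alpha}]$ is the toral element $h_\alpha=d\alpha^\vee(1)$. Since $p$ is odd, $d\alpha(h_\alpha)=2\neq0$. It follows that $\nil\fr=0$. Indeed, this ideal is stable under the maximal torus and meets its Lie algebra trivially, and it cannot contain $e_\alpha$ without containing $h_\alpha$.

\begin{lemma}\label{filtration}
Let $\fl$ be admissible. There are an admissible triple $(\fl,\cA,H)$ and $\pi$-stable ideals $F_1\supseteq\cdots\supseteq F_N=0$ of $\cA$, such that $F_j^2\subseteq F_{j+1}$ and
$$F_1\cap\fl=\nil\fl=\Lie H_u,$$
where $H_u$ is the unipotent radical of $H$.
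\end{lemma}
\proof Start with any admissible triple $(\fl,\cA',H)$. Write $A=A_0\oplus\fn$, where $\fn$ is the radical and $A_0\cong k^r$. The reductive group $G_{A_0}$ is both a subgroup and a quotient of $G_A$. By the Borel--Tits theorem \cite[30.3]{humphreys}, the image of $H$ in $G_{A_0}$ lies in a parabolic subgroup whose unipotent radical contains the image of $H_u$. This parabolic subgroup is defined by a cocharacter $\mu$ \cite[8.4.5]{springer}. Conjugation by $\mu$ grades $\fa\ot A$. Choose an integer $c$ larger than the absolute values of all degrees, and set
$$E_j=\sum_{i+cs\geq j}(\fa\ot\fn^s)_i\qquad(j\geq0).$$
These spaces are $\pi$-stable, they vanish for large $j$, and $E_iE_j\subseteq E_{i+j}$. Since $\fa\ot\fn\subseteq E_1$, we have $H\subseteq E_0$ and $H_u\subseteq1+E_1$. Put $\cA=\cA'\cap E_0$ and $F_j=\cA'\cap E_j$. Then $\Lie H_u\subseteq F_1\cap\fl\subseteq\nil\fl$. Equality holds because $\Lie(H/H_u)$ has no nonzero nil ideal.\qed

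\bigskip

Call a restricted Lie algebra {\em standard} if it is a direct product of a torus, algebras $\mathfrak{gl}_n$ with $p\mid n$, and Lie algebras of simple groups for which $p$ is very good. Such an algebra is the Lie algebra of a reductive group satisfying the standard hypotheses of \cite[6.3]{jantzen}.

\begin{proposition}\label{standard}
If $\fl$ is admissible, then $\fr=\fl/\nil\fl$ is standard.
\end{proposition}
\proof In the notation of Lemma \ref{filtration}, $\fr$ is the Lie algebra of $\ol H=H/H_u$, and it embeds in $\cA/F_1$. Apply Lemma \ref{rich} to $N=(\cA/F_1)^m$ and $v\in\fr^m$, using (\ref{pi}). We find that the centralizer in $\fr$ of any subspace of $\fr$ is the Lie algebra of its centralizer in $\ol H$.

Fix a maximal torus $T\subseteq\ol H$ with Lie algebra $\ft$, and a base $\Delta$ of the roots. The connected centralizer of $\ft$ is $T$. Comparing the two centralizers of $\ft+\sum_{\alpha\in\Psi}ke_\alpha$ shows that every linearly independent set $\Psi$ of roots remains independent in $\ft^*$. This applies to $\Delta$, and also to any set obtained from $\Delta$ by replacing one root by the highest root of its component. Hence $p$ is good for $\ol H$.

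The $h_\alpha$ with $\alpha\in\Delta$ are also independent. For if $\sum c_\alpha h_\alpha=0$, then $\sum c_\alpha e_{-\alpha}$ centralizes $e=\sum_{\alpha\in\Delta}e_\alpha$. By the Bruhat decomposition, the centralizer of $e$ in $\ol H$ lies in the positive Borel subgroup, so all $c_\alpha$ vanish. Consequently, the Lie algebra $\fd$ of the simply connected cover of $[\ol H,\ol H]$ embeds in $\fr$.

Form $\widehat\fd$ from $\fd$ by replacing each factor $\mathfrak{sl}_n$ with $p\mid n$ by $\mathfrak{gl}_n$. In such a factor, send the matrix unit $E_{11}$ to a toral element of $\ft$ on which the first simple root of the factor is $1$ and the rest of $\Delta$ vanishes. This extends the embedding to a restricted homomorphism $\widehat\fd\rightarrow\fr$. Its kernel meets $\fd$ trivially and is therefore central. Since the centre of $\widehat\fd$ lies in $\fd$, the kernel is zero. The simple roots are independent on $\widehat\fd\cap\ft$, so $\fr$ is the sum of $\widehat\fd$ and the central torus $\bigcap_\alpha\ker d\alpha$. A subtorus of the latter is then a complement to $\widehat\fd$.\qed

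\section{Reduction to reductive Lie algebras}
Let $\fl$ be a finite-dimensional restricted Lie algebra. Every simple $\fl$-module is finite dimensional and has a {\em $p$-character} $\chi\in\fl^*$. That is, it is a module for
$$U_\chi(\fl)=U(\fl)/(x^p-x^{[p]}-\chi(x)^p\ :\ x\in\fl).$$
See \cite[Chapter 5]{SF} for this and for the PBW basis of $U_\chi(\fl)$. Let $\Irr_\chi(\fl)$ be the set of isomorphism classes of simple $U_\chi(\fl)$-modules. We keep the name $\chi$ for restrictions of $\chi$ and for forms induced on quotients.

Orthogonal complements will refer to the alternating form $\omega(x,y)=\chi([x,y])$, whose rank we denote by $2d_\chi(\fl)$. The orthogonal complement of an ideal is a restricted subalgebra. For subspaces $X$ and $Y$ with $Y\supseteq\fl^\perp$, we have
\begin{equation}\label{perp}
X^{\perp\perp}=X+\fl^\perp,\qquad(X\cap Y)^\perp=X^\perp+Y^\perp.
\end{equation}
A bijection $\Irr_{\chi'}(\fl')\rightarrow\Irr_\chi(\fl)$ will be called {\em balanced} if it multiplies dimensions by $p^{\,d_\chi(\fl)-d_{\chi'}(\fl')}$. Composites and inverses of balanced bijections are balanced.

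If the $p$-map is additive on a nil ideal $\fk$, then
\begin{equation}\label{lambda}
\lambda(x)=\sum_{j\geq0}\chi\big(x^{[p]^j}\big)^{1/p^j}
\end{equation}
is a linear form on $\fk$. In $U_\chi(\fl)$ we have $(x-\lambda(x))^p=x^{[p]}-\lambda(x^{[p]})$, so $x-\lambda(x)$ is nilpotent for all $x\in\fk$.

\begin{lemma}\label{easy}
{\rm (i)} If $\fc$ is a nil ideal of $\fl$ with $\chi(\fc)=0$, then inflation is a balanced bijection $\Irr_\chi(\fl/\fc)\rightarrow\Irr_\chi(\fl)$.

{\rm (ii)} If $\fl=\fs+\fz$ for a restricted subalgebra $\fs$ and a central nil ideal $\fz$, then restriction is a balanced bijection $\Irr_\chi(\fl)\rightarrow\Irr_\chi(\fs)$.
\end{lemma}
\proof In (i), $\fc$ acts by nilpotent operators, so it annihilates each simple module by Engel's theorem. In (ii), $\fz$ acts on every simple $U_\chi(\fl)$-module by the form $\lambda$ of (\ref{lambda}). Likewise, $\fs\cap\fz$ acts by $\lambda$ on every simple $U_\chi(\fs)$-module, which therefore extends uniquely. In both cases, the rank of $\omega$ is unchanged.\qed

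\begin{lemma}\label{step}
Let $\fk$ be a nil ideal of $\fl$. Suppose that $[\fk,\fk]$ is central in $\fl$ and that $[y,x]^{[p]}=0$ for all $y\in\fl$ and $x\in\fk$. Then there is a balanced bijection $\Irr_\chi(\fk^\perp)\rightarrow\Irr_\chi(\fl)$.
\end{lemma}
\proof Since $p\geq3$, the $p$-map is additive on $\fk$ and takes $\fk$ into the centre of $\fl$. By hypothesis, the form $\lambda$ of (\ref{lambda}) agrees with $\chi$ on $[\fl,\fk]$. Put $\fs=\fk^\perp$ and $\fri=\fk\cap\fs$. Then $\fri$ contains $[\fk,\fk]$ and $\fk^{[p]}$, and the Jacobi identity shows that it is an ideal of $\fl$. By Lemma \ref{easy}(i), we may divide by $[\fk,\fk]\cap\ker\chi$, and so assume that $[\fri,\fk]=0$. By (\ref{perp}), the subalgebra $\fb=\fri^\perp$ equals $\fs+\fk$.

For an $\fri$-module $V$, let $V^\lambda$ be the common kernel of the operators $z-\lambda(z)$, $z\in\fri$. If $V$ is a nonzero module with $p$-character $\chi$ over $\fl$, $\fb$, or $\fs$, then $V^\lambda\neq0$, since these operators commute and are nilpotent. As $\lambda([\fb,\fri])=0$, the space $V^\lambda$ is stable under $\fb$ in the first two cases and under $\fs$ in the third. In particular, $\fri$ acts by $\lambda$ on all members of $\Irr_\chi(\fb)$ and $\Irr_\chi(\fs)$.

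We first pass from $\fs$ to $\fb$. The space $\Sigma=\fk/\fri$ is symplectic, say of dimension $2m$. The algebra generated by $\Sigma$ with relations $[v,w]=\omega(v,w)$ and $v^p=0$ is $\End W$, where $W=k[t_1,\ldots,t_m]/(t_1^p,\ldots,t_m^p)$. The span of the squares $v^2$ acts on $\Sigma$ by commutators, and is thereby isomorphic to $\mathfrak{sp}(\Sigma)$. Let $\theta:\mathfrak{sp}(\Sigma)\rightarrow\End W$ be the inverse isomorphism. It is restricted: the expression $\theta(Y)^p-\theta(Y^p)$ is $p$-semilinear in $Y$, and it vanishes when $\theta(Y)=v^2$. For $y\in\fs$, write $\theta(y)$ for the image under $\theta$ of the action of $y$ on $\Sigma$.

Let $E$ be a $U_\chi(\fs)$-module on which $\fri$ acts by $\lambda$. Let $x\in\fk$, with image $\ol x\in\Sigma$, and $y\in\fs$ act on $W\ot E$ by
$$x\mapsto(\ol x+\lambda(x))\ot1,\qquad y\mapsto\theta(y)\ot1+1\ot y.$$
The formulas agree on $\fri$. They respect brackets, since $\lambda=\chi$ on $[\fk,\fk]$ and $\lambda([\fs,\fk])=0$, and they give the $p$-character $\chi$. Conversely, let $V$ be a $U_\chi(\fb)$-module on which $\fri$ acts by $\lambda$. The operators $x-\lambda(x)$ define an action of $\End W$, so $V=W\ot E$ for some space $E$. The operators $y-\theta(y)$ commute with $\End W$ and make $E$ a $U_\chi(\fs)$-module. Thus $E\mapsto W\ot E$ is a bijection $\Irr_\chi(\fs)\rightarrow\Irr_\chi(\fb)$.

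Next we induce to $\fl$. Choose a basis $y_1,\ldots,y_c$ of a complement to $\fb$, and elements $z_i\in\fri$ with $\lambda([z_i,y_j])=\delta_{ij}$. For $V\in\Irr_\chi(\fb)$, the module $U_\chi(\fl)\ot_{U_\chi(\fb)}V$ is the direct sum of the spaces $y^a\ot V$ with $0\leq a_i<p$. We have
$$(z_i-\lambda(z_i))(y^a\ot v)\equiv a_i\,y^{a-\varepsilon_i}\ot v$$
modulo terms of degree at most $|a|-2$. The $\lambda$-eigenspace of the induced module is therefore $1\ot V$. Every nonzero submodule meets this space, so the induced module is simple, and it determines $V$. Any simple $U_\chi(\fl)$-module is a quotient of the module induced from one of its simple $\fb$-submodules. Hence
\begin{equation}\label{construction}
E\longmapsto U_\chi(\fl)\ot_{U_\chi(\fb)}(W\ot E)
\end{equation}
is a bijection, and it multiplies dimensions by $p^{c+m}$.

Finally, $\fs$ has codimension $c+2m$. The radical of $\omega$ on $\fs$ is $\fri+\fl^\perp$, of dimension $c+\dim\fl^\perp$. So $d_\chi(\fl)-d_\chi(\fs)=c+m$.\qed

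\bigskip

The example in the introduction shows that the condition on $p$th powers cannot be omitted. In an admissible algebra, it is supplied by the following lemma.

\begin{lemma}\label{powers}
Let $Z\subseteq K$ be ideals of an associative $k$-algebra $\cB$, with $K^2\subseteq Z$. Let $C=[\cB,Z]$ be the span of the commutators. Then $[b,x]^p\in C$ for all $b\in\cB$ and $x\in K$, and $C$ is closed under $p$th powers.
\end{lemma}
\proof Lie monomials of length $p\geq3$ in elements of $K$ lie in $[K,K^2]\subseteq C$. By Jacobson's formula, the $p$th power is thus additive on $K$ modulo $C$. Therefore
$$[b,x]^p\equiv(bx)^p-(xb)^p=[b,\,x(bx)^{p-1}]\equiv0\pmod C.$$
The second statement follows by additivity.\qed

\bigskip

Now let $\fl$ be admissible, choose $\cA$, $H$, and $F_j$ as in Lemma \ref{filtration}, and put $\ff_j=F_j\cap\fl=\pi F_j$. Extend $\chi\in\fl^*$ to $\cA$ by composing with $\pi$. By (\ref{pi}),
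$$\chi([\pi a,b])=\chi([\pi a,\pi b])=\chi([a,\pi b])\qquad(a,b\in\cA).$$
Lemma \ref{rich} thus applies to the element $\chi|_{F_j}$ of the dual bimodule $F_j^*$, with $\pi_N$ the transpose of $\pi$. It gives an admissible triple
\begin{equation}\label{Bj}
\big(\ff_j^\perp,\ \cB_j,\ (H\cap\cB_j)^\circ\big),\qquad\cB_j=\{a\in\cA\ :\ \chi([a,F_j])=0\}.
\end{equation}

\begin{proposition}\label{descend}
Let $\fl$ be admissible and $\chi\in\fl^*$. Then $(\nil\fl)^\perp$ is admissible, and there is a balanced bijection $\Irr_\chi((\nil\fl)^\perp)\rightarrow\Irr_\chi(\fl)$.
\end{proposition}
\proof Admissibility is the case $j=1$ of (\ref{Bj}). Since $\ff_N^\perp=\fl$, it suffices to give a balanced bijection $\Irr_\chi(\ff_j^\perp)\rightarrow\Irr_\chi(\ff_{j+1}^\perp)$ for each $j<N$. Put
$$\cB=\cB_{j+1},\qquad K=F_j\cap\cB,\qquad Z=F_{j+1}\cap\cB,\qquad C=[\cB,Z],$$
and let $\fh\supseteq\fk\supseteq\fz\supseteq\fc$ be their intersections with $\fl$. Then $\fh=\ff_{j+1}^\perp$ and $\chi(C)=0$. By Lemma \ref{powers}, $\fc$ is a nil ideal of $\fh$, and $[y,x]^{[p]}\in\fc$ for all $y\in\fh$ and $x\in\fk$. Moreover, $[\fk,\fk]\subseteq\fz$ and $[\fh,\fz]\subseteq\fc$. Lemma \ref{step} therefore applies to the ideal $\fk/\fc$ of $\fh/\fc$. By (\ref{perp}),
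$$\fh\cap\fk^\perp=\fh\cap(\ff_j\cap\fh)^\perp=\fh\cap(\ff_j^\perp+\ff_{j+1})=\ff_j^\perp+\fz.$$
Lemmas \ref{easy} and \ref{step} now give balanced bijections
$$\Irr_\chi(\ff_j^\perp)\rightarrow\Irr_\chi\big((\ff_j^\perp+\fc)/\fc\big)\rightarrow\Irr_\chi\big((\ff_j^\perp+\fz)/\fc\big)\rightarrow\Irr_\chi(\fh/\fc)\rightarrow\Irr_\chi(\fh).$$
\qed

\begin{proposition}\label{endpoint}
Let $\fl$ be admissible, $\fu=\nil\fl$, and $\fr=\fl/\fu$. Suppose that $\chi([\fl,\fu])=0$. Then there is a unique $\ol\chi\in\fr^*$ with $\ol\chi(x+\fu)=\chi(x)$ for all toral $x\in\fl$, and there is a balanced bijection $\Irr_{\ol\chi}(\fr)\rightarrow\Irr_\chi(\fl)$.
\end{proposition}
\proof Here $\ff_1^\perp=\fl$, so $H\subseteq\cB_1$ by (\ref{Bj}). Put $Z=F_1\cap\cB_1$ and $\fc=[\cB_1,Z]\cap\fl$. By Lemma \ref{powers} with $K=Z$, this is an $H$-stable nil ideal, and $[\fl,\fu]\subseteq\fc\subseteq\fu\cap\ker\chi$. The identity $hxh^{-1}-x=[h,xh^{-1}]$ shows that $H$ acts trivially on $\fu/\fc$.

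Let $T\subseteq H$ be a maximal torus with Lie algebra $\ft$. The zero weight space of $\fl/\fc$ is $\ft\oplus\fu/\fc$. The other weight spaces are lines $ke_\alpha$, which map isomorphically onto the root spaces of $\fr=\Lie(H/H_u)$. We claim that $\fr'=\ft\oplus\bigoplus_\alpha ke_\alpha$ is a restricted subalgebra of $\fl/\fc$. An element of $N_H(T)$ representing the reflection in $\alpha$ exchanges $ke_\alpha$ and $ke_{-\alpha}$, so it multiplies $w=[e_\alpha,e_{-\alpha}]$ by a scalar. Projection to $\fr$ shows that the scalar is $-1$. The component of $w$ in $\fu/\fc$ is then its own negative, and so $w\in\ft$. Also, $e_\alpha^{[p]}$ has weight $p\alpha$ and hence vanishes. This proves the claim.

Thus $\fl/\fc=\fr'\times\fu/\fc$ as restricted Lie algebras. Let $\ol\chi$ be the restriction of $\chi$ to $\fr'\cong\fr$. Lemma \ref{easy} gives the bijection. All toral elements of $\fl/\fc$ lie in $\fr'$, so $\ol\chi$ has the stated property. For uniqueness, note that $h_\alpha+e_\alpha$ is conjugate to $h_\alpha$, so that $\fr$ is spanned by toral elements. If $x\in\fl$ lifts one of them, then $x^{[p]^j}$ is a toral lift for large $j$.\qed

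\section{Classification of finite-dimensional simple modules}
We return to $\cL=(\fg\ot S)^\Gamma$. The following definitions make sense for any simple restricted $\fg$ and any $p>0$. The algebra $\fg\ot S$ has zero centre, so $\Gamma$ preserves its $p$-map, and $\cL$ and its truncations are restricted.

Fix $\fm\in\Max R$ and a form $\chi\in\cL^*$ supported at $\fm$. Choose $n$ so that $\chi$ factors through $\cL_{\fm,n}$, and define
\begin{equation}\label{chain}
\fl_0=\cL_{\fm,n},\qquad\fl_{i+1}=\{x\in\fl_i\ :\ \chi([x,\nil\fl_i])=0\}.
\end{equation}
Suppressing $\fm$ from the notation, we put
$$\fs_\chi=\bigcap_i\fl_i,\qquad\fr_\chi=\fs_\chi/\nil\fs_\chi,\qquad d(\chi)=d_\chi(\fl_0).$$
For $n'\geq n$, the kernel of $\cL_{\fm,n'}\rightarrow\cL_{\fm,n}$ is a nil ideal killed by $\chi$. Increasing $n$ therefore replaces each $\fl_i$ by its preimage, and changes neither $\fr_\chi$ nor $d(\chi)$. Let $M\in\Max S$ lie over $\fm$. An element of $\cL$ which vanishes at $M$ vanishes on its whole orbit, so the kernel of the evaluation map $\ev_M:\fl_0\rightarrow\fg$ is nil. Hence $\fr_\chi$ is a quotient of the subalgebra $\ev_M(\fs_\chi)$ of $\fg$.

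\begin{theorem}\label{local}
Assume $(*)$, and let $\chi$ be supported at $\fm$. Then $\fr_\chi$ is standard, and there is a unique $\ol\chi\in\fr_\chi^*$ whose pullback agrees with $\chi$ on the toral elements of $\fs_\chi$. There is a bijection $E\mapsto V(\chi,E)$ from $\Irr_{\ol\chi}(\fr_\chi)$ onto the set of classes in $\cS_\fm$ with $p$-character $\chi$. Writing $d(\ol\chi)=d_{\ol\chi}(\fr_\chi)$, we have
$$\dim V(\chi,E)=p^{\,d(\chi)-d(\ol\chi)}\dim E.$$
\end{theorem}
\proof By Lemma \ref{easy}(i), the classes in $\cS_\fm$ with $p$-character $\chi$ are exactly those in $\Irr_\chi(\fl_0)$. The algebra $\fl_0$ is admissible by Proposition \ref{trunc}. By Proposition \ref{descend} and induction, every $\fl_i$ is admissible, and there are balanced bijections $\Irr_\chi(\fl_{i+1})\rightarrow\Irr_\chi(\fl_i)$. For large $i$ we have $\fl_i=\fl_{i+1}=\fs_\chi$, so $\chi([\fs_\chi,\nil\fs_\chi])=0$. Now apply Propositions \ref{standard} and \ref{endpoint} to $\fs_\chi$, and compose the bijections.\qed

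\bigskip

The proof constructs $V(\chi,E)$ from $E$ by inflating, letting central ideals act by the scalars (\ref{lambda}), and applying (\ref{construction}). For each $\fm$ and $\chi$, we fix the filtrations used in this construction. When $\chi=0$, only inflation occurs, and $V(0,k)$ is the trivial module.

Let $\mathcal P_\fm$ be the set of pairs $(\chi,E)$ with $\chi$ supported at $\fm$ and $E\in\Irr_{\ol\chi}(\fr_\chi)$. Let $\mathcal F$ be the set of sections $\psi:\fm\mapsto(\chi_\fm,E_\fm)$ of $\coprod_\fm\mathcal P_\fm\rightarrow\Max R$ such that $\psi(\fm)=(0,k)$ for all but finitely many $\fm$.

\begin{theorem}\label{main}
Assume $(*)$. Let $S$ be any finitely generated commutative $k$-algebra, and let $\Gamma$ be any finite group acting on $\fg\ot S$ by $k$-Lie algebra automorphisms. Then
$$(\lambda,\psi)\longmapsto k_\lambda\ot\bigotimes_{\fm\in\Max R}V(\chi_\fm,E_\fm)$$
is a bijection from $\cD\times\mathcal F$ onto the set of isomorphism classes of finite-dimensional simple modules of $\cL=(\fg\ot S)^\Gamma$. The module attached to $(\lambda,\psi)$ has dimension $\prod_\fm p^{\,d(\chi_\fm)-d(\ol\chi_\fm)}\dim E_\fm$.
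\end{theorem}
\proof Each member of $\cS_\fm$ has a unique $p$-character, and this form is supported at $\fm$. Theorem \ref{local} thus gives a bijection $\mathcal P_\fm\rightarrow\cS_\fm$, which takes $(0,k)$ to the trivial module. The result follows from Proposition \ref{factor}.\qed

\begin{remark}{\em
(a) In characteristic zero, a finite-dimensional simple $\cL_{\fm,n}$-module is uniquely the tensor product of a character and a simple module for the largest semisimple quotient of $\cL_{\fm,n}$. That quotient factors through $\ev_M$. Proposition \ref{factor} then gives the list of modules in \cite{lau}.

(b) By Lemma \ref{easy}(i), $V(\chi,E)$ factors through $\ev_M$ if and only if $\chi$ does. For an example where it does not, take $\cL=\fg\ot k[t]$ and $\chi(x\ot f)=\kappa(e,x)f'(0)$, where $e\in\fg$ is any nonzero element. Here $\fr_\chi=\fg^e/\nil\fg^e$ for the centralizer $\fg^e$ of $e$, and $\ol\chi=0$. So $E$ runs over the restricted simple $\fr_\chi$-modules, and $\dim V(\chi,E)=p^{\dim\fg/\fg^e}\dim E$.

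(c) For a standard $\fr$ and $\eta\in\fr^*$, the dimension of every simple $U_\eta(\fr)$-module is divisible by $p^{d_\eta(\fr)}$ \cite{premet}, and one of them has exactly this dimension \cite{PT}. By Theorem \ref{local}, both statements pass to all truncations of $\cL$.
}\end{remark}

It remains to determine whether $(*)$ can be weakened.

\begin{theorem}\label{sharp}
Let $\fg$ be a finite-dimensional simple restricted Lie algebra in characteristic $p>0$. Then $\fr_\chi$ is the Lie algebra of a reductive group for all choices of $S$, $\Gamma$, $\fm$, and $\chi$ if and only if $\fg$ satisfies $(*)$.
\end{theorem}
\proof One direction is part of Theorem \ref{local}. For the other, suppose that every $\fr_\chi$ is the Lie algebra of a reductive group.

Let a finite group $\Gamma$ act on $\fg$, put $\fh=\fg^\Gamma$, and let $\fe\subseteq\fh$ be the common stabilizer of forms $\xi_1,\ldots,\xi_m\in\fh^*$, where $m\geq0$. If $\nil\fh=\nil\fe=0$, then $\fe$ is one of the $\fr_\chi$. To see this, let $\Gamma$ act trivially on $S=k[t_1,\ldots,t_m]$, and take $\fm=(t_1,\ldots,t_m)$ and $\chi(x\ot f)=\sum_i\xi_i(x)\,\partial_if(0)$. With $n=2$, the chain (\ref{chain}) stops at $\fl_1=\fe\ltimes(\fh\ot\fm/\fm^2)$.

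In particular, $\fg$ is the Lie algebra of a reductive group. Let $G$ be the simply connected cover of a simple normal subgroup. The image of $\Lie G$ is a nonzero ideal, so $\fg\cong\Lie G$ by dimension. As $\fg$ has zero centre, $p$ does not divide the determinant of the Cartan matrix. The pairs $(F_4,2)$ and $(G_2,3)$ are excluded too, since there the short roots generate a proper ideal. If $(*)$ fails, we are thus in one of three cases. In each, we find an algebra $\fe$ as above which is not the Lie algebra of a reductive group. Let $T\subseteq G$ be a maximal torus, with Lie algebra $\ft$ and roots $\Phi$.

\medskip
{\em Case 1: $(F_4,3)$, $(E_7,3)$, $(E_8,3)$, or $(E_8,5)$.} Deleting one node of the extended Dynkin diagram gives a closed subsystem $A_{p-1}+\Psi$ of maximal rank. Here $\Psi$ is generated by simple roots and has type $A_2$, $A_5$, $E_6$, or $A_4$, respectively. The roots orthogonal to $\Psi$ are exactly those of $A_{p-1}$. They define the derived group of a Levi subgroup, which is $SL_p$, and it commutes with the subgroup $K$ generated by the root groups of $\Psi$. The space $\fg^K$ is $T$-stable, and its nonzero weights are orthogonal to $\Psi$. Its zero weight space lies in $\bigcap_{\alpha\in\Psi}\ker d\alpha$, which has dimension $p-1$. So $\fg^K=\mathfrak{sl}_p$. Since $K(\ol{\mathbb F}_p)$ is dense in $K$, some finite group $\Gamma=K(\mathbb F_q)$ has the same fixed points.

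Let $\fh=\mathfrak{sl}_p$ act on $k[t]/(t^p)$, and take the forms $x\mapsto\tr(tx)$ and $x\mapsto\tr(\partial x)$, where $\partial=d/dt$. Their stabilizer consists of the $y$ for which $[y,t]$ and $[y,\partial]$ are scalars. This is the Heisenberg algebra $\fe=k1+kt+k\partial$. Every nonzero ideal contains the toral element $1$, so $\nil\fe=0$. But in odd characteristic, a nonabelian Lie algebra of a reductive group contains $\mathfrak{sl}_2$ and is not nilpotent.

\medskip
{\em Case 2: $(D_4,3)$.} Let $\Gamma$ be generated by triality. It has two orbits on the simple coroots and twelve on the roots, so $\dim\fh=14$. Thus $\fh$ is the Lie algebra of the fixed subgroup, which has type $G_2$. The ideal $\fe$ generated by its short roots and the quotient $\fh/\fe$ are both isomorphic to the simple algebra $\mathfrak{psl}_3$. So $\fe$ is the common stabilizer of the forms vanishing on $\fe$. It is simple of dimension $7$, and no simple algebraic group has this dimension.

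\medskip
{\em Case 3: $p=2$, in type $A_{2n}$, $E_6$, $E_8$, or $G_2$.} In the simply laced types, let $\Gamma$ be generated by the Chevalley involution. Then
$$\fh=\ft\oplus\bigoplus_{\alpha>0}k(e_\alpha+e_{-\alpha}).$$
Comparing lengths shows that the positive roots are nonzero and distinct modulo $2\Z\Phi$, and hence in $\ft^*$. The nonzero weight spaces of $\ft$ in $\fh$ are therefore the displayed lines. Every nonzero ideal meets $\ft$ or contains one of these lines. Since $(e_\alpha+e_{-\alpha})^{[2]}=h_\alpha$, we get $\nil\fh=0$, and we take $\fe=\fh$. If $\fh$ were the Lie algebra of a reductive group, its self-centralizing torus $\ft$ would be the Lie algebra of a maximal torus \cite[Theorem 13.3]{humphreys67}. Opposite roots have equal differentials when $p=2$, so the nonzero weight spaces would have even dimension, a contradiction. In type $G_2$, adjoin to $\Gamma$ an element of $T$ of order $3$ whose fixed algebra is the long root subalgebra $\mathfrak{sl}_3$. Then $\Gamma\cong S_3$, and $\fh$ is the algebra just obtained in type $A_2$.\qed

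\end{document}
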